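\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Px}{\mathbb{P}_{\mathbf{x}}}
\newcommand{\tni}{\xrightarrow[n\to\infty]{}}
\newcommand{\cLaw}{\xrightarrow[n\to\infty]{d}}
\newcommand\Indi[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\RHG}{\mathcal{G}_{\al,\nu}(n)}
\newcommand\Xo[1]{X_{(#1)}}
\newcommand\Uo[1]{U_{(#1)}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dH}{d_{\mathbb{H}}}
\DeclareMathOperator\arcosh{arcosh}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\rk{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

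\title{The First Inversions among Large Degrees\\ in Random Hyperbolic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $K_n$ be the first rank at which the ranking of the nodes of a random hyperbolic graph by degree departs from their ranking by distance to the centre. Gassmann proved that $K_n=n^{1/(1+8\al)+o(1)}$ when the curvature parameter satisfies $\al>1/2$, and that $K_n\to\infty$ when $\al\le1/2$. We find the exact order and the limit distribution of $K_n$ for every $\al>0$. The order is $n^{(1+2\al)/7}$ for $\al\le3/8$, $n^{2(1-\al)/5}$ for $3/8\le\al<1/2$, $(n\log n)^{1/5}$ for $\al=1/2$ and $n^{1/(1+8\al)}$ for $\al>1/2$. On this scale, the two rankings differ by disjoint adjacent transpositions, whose positions converge to a point process. For $\al\ge1/2$ it is a Poisson process, and $K_n$ has a Weibull limit. For $\al<1/2$ it is a Cox process, not Poisson, driven by an explicit Gaussian field. We also locate a second threshold, up to which most nodes are still ranked correctly, and we obtain the limit law of the ranking error. Finally, in the dense regime at positive temperature, we show that ordering up to constant rank holds if and only if $\al>1/4$.
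\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 05C80, 05C07, 60G55, 60G70.

\section{Introduction}

Many \emph{complex networks} are organised around a hierarchy of hubs. The \emph{random hyperbolic graph} of Krioukov, Papadopoulos, Kitsak, Vahdat and Bogu\~n\'a~\cite{KPKVB} explains this hierarchy geometrically. Its nodes are random points of a hyperbolic disc, nearby nodes are joined, and the hubs are the nodes that fall close to the centre. A curvature parameter $\al$ governs the distribution of the radii. For $\al>1/2$ the graph is sparse and \emph{scale-free}, with maximum degree $n^{1/(2\al)+o(1)}$~\cite{GPP}. The range $\al\le1/2$ is called the \emph{dense regime}.

Degrees can be read from the graph, while radii are hidden. One may therefore ask how far the degrees reveal the order of the radii. Gassmann~\cite[Theorems 3.1 and 3.2]{Gas} proved that, for every $\al>0$, the two rankings agree with high probability up to any constant rank. For $\al>1/2$, he showed that they agree up to rank $n^{1/(1+8\al)}(\log n)^{-2\al}$, and that they disagree before rank $n^{1/(1+8\al)}v_n$ whenever $v_n\to\infty$. He predicted that ordering up to a polynomial rank also holds in the dense regime, and that ordering up to constant rank survives at positive temperature.

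The same question has been studied for graphs built from random weights. Ordering up to constant rank is proved by Bhattacharjee and Schulte~\cite{BS} for a class of scale-free models, and by Andreis, Avena, Hazra and Matteini~\cite{AAHM} in a model with infinite-mean weights. For Norros--Reittu and Chung--Lu graphs with tail index $\gamma$, Cirkovic, Wang and Cline~\cite{CWC} obtain ordering up to rank $o(n^{1/(1+4\gamma)}(\log n)^{-\gamma})$, and they examine the first misplaced rank by simulation. In statistics, Hall and Miller~\cite{HM} give sharp growth conditions for the correct ranking of independent attributes observed with additive noise, and Dyer and Owen~\cite{DO} treat Poisson counts with Zipf means. We know of no earlier limit law for the first misplaced rank in any of these graph models.\medskip

\textbf{Main results}. Theorem~\ref{thm:main} gives the exact order and the limit law of the first misplaced rank, for all $\al>0$, together with the scaling limit of the set of misplaced ranks. For $\al>1/2$, it closes the logarithmic gap in~\cite{Gas} and describes the transition window. For $\al\le1/2$, it confirms the predicted polynomial ordering and reveals two phenomena. The ordering exponent has a transition at $\al=3/8$, where it reaches its maximum $1/4$. Moreover, for $\al<1/2$ the ranking errors remain dependent in the limit. Theorem~\ref{thm:disp} follows the ranking beyond its first error, up to rank $n^{1-\ep}$. Theorem~\ref{thm:soft} shows that the prediction about positive temperature is true for $1/4<\al\le1/2$ and false for $\al\le1/4$.

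The ordering proofs of~\cite{Gas,CWC} require every gap between expected degrees to exceed a uniform bound on the fluctuations, which costs a logarithmic factor. We count the inverted pairs instead, using the classical method of factorial moments. This requires the joint fluctuations of the degrees, and an estimate of the derivative of the expected degree that is uniform in the radius.\medskip

\textbf{Structure of the paper}. The model is defined in Section~\ref{sec:model} and the theorems are stated in Section~\ref{sec:results}. Section~\ref{sec:balls} contains the geometric estimates, and Section~\ref{sec:fluct} turns them into two lemmas on degrees. Theorems~\ref{thm:main}, \ref{thm:disp} and~\ref{thm:soft} are proved in Sections~\ref{sec:main}, \ref{sec:disp} and~\ref{sec:soft}.

\section{Definition of the model}\label{sec:model}

\subsection{Hyperbolic geometry}

We describe a point $x$ of the hyperbolic plane $\mathbb H$ of curvature $-1$ by its radius $r(x)$, which is its distance to a fixed origin, and by its angle $\theta(x)$. Angles are taken modulo $2\pi$ and represented in $(-\pi,\pi]$, and $\tau$ denotes the uniform probability measure on them. Distances are given by the law of cosines:
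\begin{equation}\label{eq:cos}
\cosh \dH\big((r,\theta),(y,\phi)\big)=\cosh r\cosh y-\sinh r\sinh y\cos(\phi-\theta).
\end{equation}

\subsection{The Random Hyperbolic Graph}

Throughout, $\al>0$ and $\nu>0$ are fixed and $n$ is large. Set
\[
R\coloneqq2\log(n/\nu),\qquad N\coloneqq\nu^{2\al}n^{1-2\al},\qquad w_n(y)\coloneqq\frac{\cosh(\al y)-1}{\cosh(\al R)-1}\quad(y\ge0).
\]
Let $\mu_n$ be the law of a point whose radius has distribution function $w_n$ on $[0,R)$ and whose angle is independent with law $\tau$. The nodes of $\RHG$ are independent points $X_1,\dots,X_n$ with law $\mu_n$, and two nodes are adjacent when their distance is at most $R$. We write $\B_x$ for the ball of radius $R$ around $x$, and $\Xo1,\dots,\Xo n$ for the nodes listed by increasing radius.

We call $u(x)\coloneqq nw_n(r(x))$ the \emph{level} of $x$. The levels $U_i\coloneqq u(X_i)$ are independent and uniform on $[0,n)$, and we put $\Uo i\coloneqq u(\Xo i)$. The radius $r_n(u)$ of a point of level $u$ satisfies, uniformly in $u\in(0,n)$,
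\begin{equation}\label{eq:level}
u\sim2N\big(\cosh(\al r_n(u))-1\big),\qquad u\,r_n'(u)=\al^{-1}\tanh(\al r_n(u)/2).
\end{equation}

\section{Results}\label{sec:results}

\subsection{Ordering of Large Degrees}

Two nodes are \emph{inverted} if the degree of the one with smaller radius is at most the degree of the other. Define
\[
K_n\coloneqq\inf\{i:\ \Xo i\text{ and }\Xo j\text{ are inverted for some }j>i\}.
\]
The event $\{K_n>k\}$ is the ordering event of~\cite{Gas}: it says that $\deg(\Xo1)>\dots>\deg(\Xo k)>\deg(\Xo j)$ for all $j>k$. For $\al>1/2$ put $C_\al\coloneqq\frac{2\al}{\pi(\al-1/2)}$, and define
\[
a_n\coloneqq\begin{cases}
(\nu^{-2\al}n^{1+2\al})^{1/7}&\text{if }\al<3/8,\\
n^{1/4}&\text{if }\al=3/8,\\
(\nu^{2\al}n^{2-2\al})^{1/5}&\text{if }3/8<\al<1/2,\\
(\frac{2\nu}{5\pi}\,n\log n)^{1/5}&\text{if }\al=1/2,\\
((C_\al\nu)^{2\al}n)^{1/(1+8\al)}&\text{if }\al>1/2.
\end{cases}
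\]
The space $M_p([0,\infty))$ of locally finite point measures carries the vague topology. A Cox process with random intensity $\lb$ is a point process which, given $\lb$, is Poisson with intensity measure $\lb(s)\,ds$.

\begin{thm}\label{thm:main}
Fix $\al,\nu>0$. Let $\lb$ be the intensity~\eqref{eq:lambda} associated with the scale $(a_n)$ in Section~\ref{sec:fields}, let $\eta$ be the Cox process with intensity $\lb$, and put $\Lambda(t)\coloneqq\int_0^t\lb(s)\,ds$. Then
\begin{equation}\label{eq:pp}
\sum_{i=1}^{n-1}\Indi{\deg(\Xo i)\le\deg(\Xo{i+1})}\,\delta_{i/a_n}\cLaw\eta\quad\text{in }M_p([0,\infty)).
\end{equation}
For each $t>0$, with high probability, the inverted pairs $(\Xo i,\Xo j)$ with $i<j$ and $i\le ta_n$ are pairwise disjoint, and each satisfies $j=i+1$ and $\deg(\Xo i)<\deg(\Xo j)$. Moreover,
\begin{equation}\label{eq:K}
\PP[K_n>ta_n]\tni\EE\big[e^{-\Lambda(t)}\big],
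\end{equation}
and this limit lies in $(0,1)$, tends to $1$ as $t\to0$ and tends to $0$ as $t\to\infty$.\smallskip

\noindent$\bullet$ For $\al\ge1/2$, $\eta$ is the Poisson process with intensity $\frac{2\al}{\sqrt\pi}s^{1+1/(4\al)}$, so that
\[
\PP[K_n>ta_n]\tni\exp\Big(-\frac{8\al^2}{(1+8\al)\sqrt\pi}\,t^{2+1/(4\al)}\Big).
\]
$\bullet$ For $\al<1/2$, $\Var\Lambda(t)>0$ for all $t>0$, so that $\eta$ is not a Poisson process.
\end{thm}

In particular, ordering up to rank $k_n$ holds with high probability if and only if $k_n/a_n\to0$. It fails with high probability if and only if $k_n/a_n\to\infty$.

\subsection{The Limit Intensity}\label{sec:fields}

For $r\ge0$, define
\begin{gather*}
q(r,\phi)\coloneqq\cosh r-\sinh r\cos\phi=e^{-r}\cos^2(\phi/2)+e^r\sin^2(\phi/2),\\
h(r,\phi)\coloneqq1\wedge q(r,\phi)^{-\al},\qquad V(r)\coloneqq\int h(r,\phi)\,\tau(d\phi).
\end{gather*}
For $\al<1/2$, put $c_\al\coloneqq\int|\sin(\phi/2)|^{-2\al}\tau(d\phi)=\frac{\Gamma(1/2-\al)}{\sqrt\pi\,\Gamma(1-\al)}$.

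A sequence $(k_n)$ is a \emph{scale} if $n^\ep\le k_n\le n^{1-\ep}$ for some $\ep>0$ and all large $n$, and if $k_n/N$ has a limit $\kappa\in[0,\infty]$. When $\al<1/2$, the scale has type I, II or III according as $\kappa=0$, $0<\kappa<\infty$ or $\kappa=\infty$. By~\eqref{eq:level}, this records whether the radius at level $k_n$ tends to $0$, to a positive constant or to infinity. When $\al\ge1/2$, every scale has type IV. We attach the following data to a scale, where $s>0$ and $\varrho(s)\coloneqq\al^{-1}\arcosh(1+\kappa s/2)$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c}
\text{type}&\sigma_n^2&H(s,\phi)&v(s)\\\hline
\text{I}&n\sqrt{k_n/N}&\sqrt s\,(-\cos\phi)_+&\sqrt s/\pi\\
\text{II}&n&h(\varrho(s),\phi)&V(\varrho(s))\\
\text{III}&nN/k_n&s^{-1}|\sin(\phi/2)|^{-2\al}&c_\al/s\\
\text{IV},\ \al=1/2&2\nu n\log(k_n)/(\pi k_n)&&1/s\\
\text{IV},\ \al>1/2&C_\al\nu(n/k_n)^{1/(2\al)}&&s^{-1/(2\al)}
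\end{array}
\]
In all cases $\sigma_n\to\infty$ and $\sigma_n^2=O(n)$. We set
\[
g(s)\coloneqq|v'(s)|\qquad\text{and}\qquad\ell_n\coloneqq k_n/\sigma_n.
\]

In types I--III, let $G$ be the centred Gaussian field with covariance
\begin{equation}\label{eq:cov}
\EE[G(s,\theta)G(s',\theta')]=\int H(s,\phi-\theta)\wedge H(s',\phi-\theta')\,\tau(d\phi)-v(s)v(s')\Indi{\text{type II}}.
\end{equation}
It is obtained by evaluating a white noise on the region under the graph of $H(s,\cdot-\theta)$; in type II, the noise lives on the strip of height $1$ and is conditioned to have total mass $0$. Since $(s,\theta)\mapsto H(s,\cdot-\theta)$ is continuous in $L^1(\tau)$, the covariance is continuous, and we take a jointly measurable version of $G$. In type IV, the $G(s,\theta)$ are independent centred Gaussian variables with variance $v(s)$, and we only use finitely many of them at a time. The intensity associated with the scale is
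\begin{equation}\label{eq:lambda}
\lb(s)\coloneqq\begin{dcases}
\frac1{2g(s)}\iint|G(s,\theta')-G(s,\theta)|\,\tau(d\theta)\tau(d\theta')&\text{in types I--III},\\
\frac{\sqrt{v(s)/\pi}}{g(s)}=\frac{2\al}{\sqrt\pi}s^{1+1/(4\al)}&\text{in type IV}.
\end{dcases}
\end{equation}
For $\theta\ne0$, put $D(s,\theta)\coloneqq\Var(G(s,\theta)-G(s,0))$. It equals $\int|H(s,\phi-\theta)-H(s,\phi)|\,\tau(d\phi)$ in types I--III and $2v(s)$ in type IV, and it is positive.

The sequence $(a_n)$ is a scale of type I for $\al<3/8$, of type II for $\al=3/8$ (with $\kappa=\nu^{-3/4}$), of type III for $3/8<\al<1/2$ and of type IV for $\al\ge1/2$. Substituting $k_n=a_n$ in the table gives, in every case,
\begin{equation}\label{eq:an}
\sigma_n\sim a_n^2,\qquad\text{that is,}\qquad a_n\ell_n\to1.
\end{equation}

\begin{rem}
Informally, near rank $k_n$ the degrees fluctuate by $\sigma_n$, while consecutive expected degrees differ by about $\sigma_n^2/k_n$. So a node competes with about $\ell_n$ others, and the first inversion appears when $k_n\ell_n$ is of order $1$. In type I, \eqref{eq:cov} equals $(|z|+|z'|-|z-z'|)/(2\pi)$ with $z=\sqrt se^{i\theta}$ and $z'=\sqrt{s'}e^{i\theta'}$. Thus, for $\al<3/8$, the field $\sqrt\pi\,G$ is L\'evy's Brownian motion indexed by the plane, in the white noise representation of Chentsov~\cite{Che}.
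\end{rem}

\subsection{Beyond the First Inversion}

Let $\rk(i)$ be the position of $\Xo i$ when the nodes are listed by decreasing degree, ties being broken by any rule. Define
\[
b_n\coloneqq\begin{cases}
n^{(1+2\al)/3}&\text{if }\al\le1/4,\\
n^{2(1-\al)/3}&\text{if }1/4<\al<1/2,\\
(n\log n)^{1/3}&\text{if }\al=1/2,\\
n^{1/(1+4\al)}&\text{if }\al>1/2.
\end{cases}
\]
Let $Z,Z'$ be standard Gaussian variables and let $\xi$ be uniform on $(0,1)$, with $Z,Z',\xi,G$ independent. Given a scale, set
\[
\lb^\pm(s)\coloneqq\begin{dcases}
\frac1{g(s)}\int\big(G(s,\theta)-G(s,0)\big)_\pm\,\tau(d\theta)&\text{in types I--III},\\
\frac{\sqrt{v(s)}}{g(s)}\,\EE\big[(Z'-Z)_\pm\,\big|\,Z\big]&\text{in type IV}.
\end{dcases}
\]

\begin{thm}\label{thm:disp}
Fix $\al,\nu>0$. Let $(k_n)$ be an integer-valued scale and let $I_n$ be uniform on $\{1,\dots,k_n\}$, independent of the graph.\smallskip

\noindent$\bullet$ If $\ell_n\to\ell\in[0,\infty)$, then $\rk(I_n)-I_n$ converges in distribution to $P^+-P^-$, where $P^+$ and $P^-$ are conditionally independent Poisson variables with means $\ell\lb^+(\xi)$ and $\ell\lb^-(\xi)$.\smallskip

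\noindent$\bullet$ If $\ell_n\to\infty$, then
\[
\frac{\rk(I_n)-I_n}{\ell_n}\cLaw\frac Z{g(\xi)}\Big(\frac12\int D(\xi,\theta)\,\tau(d\theta)\Big)^{1/2}.
\]
Consequently, for $\ep>0$ and any integers $1\le k_n\le n^{1-\ep}$, the proportion of indices $i\le k_n$ with $\rk(i)=i$ tends in probability to $1$ if $k_n/b_n\to0$, and to $0$ if $k_n/b_n\to\infty$.
\end{thm}

\subsection{Positive Temperature}

In the soft model with temperature $T>0$, the nodes are sampled as before. Given the nodes, the edges are independent, and two nodes at distance $d$ are joined with probability $p_n(d)\coloneqq(1+e^{(d-R)/(2T)})^{-1}$. We define $K_n$ in the same way.

\begin{thm}\label{thm:soft}
Fix $\nu,T>0$ and $k\ge1$, and consider the soft model.\smallskip

\noindent$\bullet$ For $1/4<\al\le1/2$, $K_n>k$ with high probability.\smallskip

\noindent$\bullet$ For $\al=1/4$, $\liminf_n\PP[\deg(\Xo1)<\deg(\Xo2)]>0$.\smallskip

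\noindent$\bullet$ For $\al<1/4$, each strict ordering of $\deg(\Xo1),\dots,\deg(\Xo k)$ has probability tending to $1/k!$. Hence, with high probability, $\Xo1$ does not have the maximum degree.
\end{thm}

\textbf{Notation:} The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on the fixed parameters of a statement, but never on $n$. We write $f\asymp f'$ if $cf'\le f\le Cf'$, and $f\sim f'$ if $f/f'\to1$. Estimates are asserted for $n$ large enough. Finally, $(x)_p\coloneqq x(x-1)\cdots(x-p+1)$.

\section{Measures of the Connection Balls}\label{sec:balls}

Let $m_n(r)\coloneqq\mu_n(\B_{(r,0)})$. In this section we show that $m_n\sim V$ and $m_n'\sim V'$ uniformly up to radius $(1-\ep)R$. For $\al>1/2$ and large $r$, these estimates are due to~\cite[Lemma 3.2]{GPP} and~\cite[Lemma 8.1]{Gas}. The limit of $m_n(r)$ for fixed $r$ and its expansion for small $r$ are in~\cite[Lemmas 5.4 and 5.5]{Gas}. We integrate along rays from the origin, which covers all cases at once.

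\begin{lem}\label{lem:V}
The function $V$ is continuously differentiable, with $V'<0$, $V(0)=1$ and $V'(0)=-\al/\pi$. As $r\to\infty$, we have $-V'(r)\sim(\al\wedge\frac12)V(r)$ and
\[
V(r)\sim\begin{cases}c_\al e^{-\al r}&\text{if }\al<1/2,\\ \pi^{-1}re^{-r/2}&\text{if }\al=1/2,\\ C_\al e^{-r/2}&\text{if }\al>1/2.\end{cases}
\]
In particular, $-V'\asymp V$ and $1-V(r)\asymp r\wedge1$ on $(0,\infty)$.
\end{lem}

\begin{proof}
We have $q>1$ exactly when $|\phi|>\phi_*\coloneqq\arccos(\tanh(r/2))$. Hence
\begin{equation}\label{eq:V}
V(r)=\frac{\phi_*}\pi+J(r),\qquad J(r)\coloneqq\frac1\pi\int_{\phi_*}^\pi q^{-\al}d\phi,\qquad V'(r)=-\frac\al\pi\int_{\phi_*}^\pi q^{-\al}\,\frac{\partial_rq}q\,d\phi.
\end{equation}
On the range of integration, $\partial_rq=\sinh r-\cosh r\cos\phi>0$. As $r\to0$, we have $\phi_*\to\pi/2$, $q\to1$ and $\partial_rq\to-\cos\phi$. This gives the first assertions.

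As $r\to\infty$, we have $\phi_*\sim2e^{-r/2}$. Uniformly on $[\phi_*,\pi]$, we also have $q\sim e^r\sin^2(\phi/2)$ and $\partial_rq\sim q$. Thus $-V'\sim\al J$ and $J(r)\sim\pi^{-1}e^{-\al r}\int_{\phi_*}^\pi\sin(\phi/2)^{-2\al}d\phi$. In the three cases, the last expression is equivalent to $c_\al e^{-\al r}$, $\pi^{-1}re^{-r/2}$ and $\frac2{\pi(2\al-1)}e^{-r/2}$ respectively. Adding $\phi_*/\pi$ completes the proof.
\end{proof}

\begin{lem}\label{lem:balls}
There are functions $h_n$ with values in $[0,1]$ such that, for $r,r'<R$,
\begin{equation}\label{eq:inter}
\mu_n(\B_{(r,\theta)}\cap\B_{(r',\theta')})=\int h_n(r,\phi-\theta)\wedge h_n(r',\phi-\theta')\,\tau(d\phi).
\end{equation}
The function $m_n$ is continuous and decreasing on $[0,R)$, and continuously differentiable on $(0,R)$. For each $\ep\in(0,1)$, uniformly in $0<r\le(1-\ep)R$ and in $\phi$,
\begin{equation}\label{eq:unif}
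h_n(r,\phi)\sim h(r,\phi),\qquad m_n(r)\sim V(r),\qquad m_n'(r)\sim V'(r).
\end{equation}
If $r\to0$ as $n\to\infty$, then, uniformly in $\phi$,
\begin{equation}\label{eq:small}
1-h_n(r,\phi)=\al r(-\cos\phi)_++o(r).
\end{equation}
\end{lem}

\begin{proof}
Write $q=q(r,\phi)$ and $\bar q=q(r,\pi-\phi)$. Both belong to $[e^{-r},e^r]$, and $|\partial_rq|\le q$, $|\partial_r\bar q|\le\bar q$. By~\eqref{eq:cos},
\[
F(y)\coloneqq\cosh\dH\big((r,0),(y,\phi)\big)=\tfrac12(qe^y+\bar qe^{-y}).
\]
The function $F$ is convex and unbounded, and $F(0)<\cosh R$. So the equation $F(Y)=\cosh R$ has a unique positive solution $Y=Y(r,\phi)$. It satisfies $F'(Y)>0$, and is therefore smooth in $(r,\phi)$. The ball $\B_{(r,0)}$ is the set $\{(y,\phi):y\le Y(r,\phi)\}$, which gives~\eqref{eq:inter} with $h_n\coloneqq1\wedge w_n(Y)$.

Let $0<r<R$. The condition $Y<R$ means $F(R)>\cosh R$, that is, $|\phi|>\phi_n$, where $\cos\phi_n=\coth(R)\tanh(r/2)$. Differentiating $m_n=\int h_n\,d\tau$, we get
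\begin{equation}\label{eq:mprime}
m_n'(r)=\frac1\pi\int_{\phi_n}^\pi w_n'(Y)\,\partial_rY\,d\phi.
\end{equation}
On this range $\tanh(Y)\cos\phi<\tanh(r/2)$. Hence $(\partial_rF)(Y)=\cosh r\cosh Y\,(\tanh r-\tanh Y\cos\phi)$ is positive, so $\partial_rY<0$ and $m_n'<0$.

Suppose now that $r\le(1-\ep)R$. The triangle inequality gives $Y\ge R-r\ge\ep R$, so $\bar qe^{-Y}\le e^{2r-R}=o(e^R)$. Therefore $qe^Y\sim e^R$, and
\[
w_n(Y)\sim e^{\al(Y-R)}\sim q^{-\al},\qquad w_n'(Y)\sim\al w_n(Y).
\]
This proves the first two parts of~\eqref{eq:unif}. Implicit differentiation gives, uniformly,
\begin{equation}\label{eq:Y}
\partial_rY=-\frac{e^Y\partial_rq+e^{-Y}\partial_r\bar q}{qe^Y-\bar qe^{-Y}}=-\frac{\partial_rq}q+o(1).
\end{equation}
So the integrand in~\eqref{eq:mprime} is $-\al h\,(\partial_rq/q+o(1))$. Next, $1-\cos\phi_*\ge e^{-r}$ and $\cos\phi_n-\cos\phi_*=O(e^{-2R})$, whence $\phi_n\sim\phi_*$. Since $\phi_*\le\pi V(r)$, a comparison of~\eqref{eq:mprime} with~\eqref{eq:V} gives $m_n'(r)=V'(r)+o(V(r))$. By Lemma~\ref{lem:V}, this is the last part of~\eqref{eq:unif}.

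Finally, let $r\to0$. Integrating~\eqref{eq:Y} from $Y(0,\phi)=R$ gives $Y=R+r\cos\phi+o(r)$. As $w_n(R)=1$ and $w_n'\to\al$ uniformly on $[R-r,R+r]$, we obtain~\eqref{eq:small}.
\end{proof}

We now express these estimates in terms of levels. Put
\[
M(u)\coloneqq n\,m_n(r_n(u))\qquad\text{and}\qquad S(u)\coloneqq M(u)\wedge(n-M(u)).
\]

\begin{lem}\label{lem:M}
Fix $\ep\in(0,1)$. Uniformly in $0<u\le n^{1-\ep}$ and $u'\in[0,n)$, with $r=r_n(u)$,
\begin{gather}
S(u)\asymp-uM'(u)\asymp n(r\wedge1)V(r),\label{eq:S}\\
|M(u)-M(u')|\ge c\,S(u)\Big(1\wedge\frac{|u'-u|}u\Big).\label{eq:gap}
\end{gather}
If also $u\ge1/\log n$, then $S(u)\ge n^c$. If $(k_n)$ is a scale and $u_n/k_n\to s\in(0,\infty)$, then
\begin{equation}\label{eq:slope}
-M'(u_n)\sim g(s)\sigma_n^2/k_n,
\end{equation}
and in types III and IV we have $M(u_n)\sim v(s)\sigma_n^2$.
\end{lem}

\begin{proof}
By~\eqref{eq:level}, $u\le n^{1-\ep}$ implies $r\le(1-\ep')R$ for some $\ep'>0$. Then~\eqref{eq:level} and~\eqref{eq:unif} give
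\begin{equation}\label{eq:uM}
-uM'(u)\sim\frac n\al\,|V'(r)|\tanh(\al r/2).
\end{equation}
Integrating $m_n'\sim V'$ from $0$ gives $1-m_n\sim1-V$. As $S\asymp nm_n(1-m_n)$, Lemma~\ref{lem:V} yields~\eqref{eq:S}.

Apply~\eqref{eq:S} with $\ep/2$. Since $|S'|=|M'|$ almost everywhere, $\log S$ is a Lipschitz function of $\log u$, with a constant independent of $n$. Therefore $|M'|\asymp S(u)/u$ on $[u/2,3u/2]$. This gives~\eqref{eq:gap} for $u'$ in that interval, and the monotonicity of $M$ gives it for all $u'$.

Let $u\ge1/\log n$. If $r\ge1$, then $S(u)\ge cne^{-r/2}\ge cn^{\ep'}$. If $r\le1$, then $r^2\ge cu/N\ge c/(n\log n)$, so $S(u)\ge c\sqrt{n/\log n}$.

For the last assertions, put $r=r_n(u_n)$. By~\eqref{eq:level},
\begin{equation}\label{eq:radii}
\al r\sim\sqrt{sk_n/N}\ \text{ (type I)},\qquad r\to\varrho(s)\ \text{ (type II)},\qquad e^{\al r}\sim sk_n/N\ \text{ (types III, IV)}.
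\end{equation}
In particular $r\sim2\log k_n$ when $\al=1/2$. It remains to insert~\eqref{eq:radii} into~\eqref{eq:uM} and into $M(u_n)\sim nV(r)$, using Lemma~\ref{lem:V} and, in type II, the identity $s\varrho'(s)=\al^{-1}\tanh(\al\varrho(s)/2)$.
\end{proof}

\section{Fluctuations of the Degrees}\label{sec:fluct}

In this section $(k_n)$ is a scale and $p$ is a fixed integer. For $\mathbf x=(x_1,\dots,x_p)$, we write $\Px$ for the law of the graph given $X_1=x_1,\dots,X_p=x_p$. The first lemma identifies the limits of inversion probabilities. The second provides the domination needed to integrate them.

\begin{lem}\label{lem:clt}
Let $x_1,\dots,x_p$ have fixed distinct angles $\theta_1,\dots,\theta_p$, and levels $u_1,\dots,u_p$ depending on $n$ with $u_i/k_n\to s_i\in(0,\infty)$. Under $\Px$,
\[
\Big(\frac{\deg(X_i)-M(u_i)}{\sigma_n}\Big)_{i\le p}\cLaw\big(G(s_i,\theta_i)\big)_{i\le p}.
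\]
Moreover, for fixed $s>0$ and $z\in\mathbb R$,
\begin{equation}\label{eq:drift}
\frac{M(sk_n)-M(sk_n+z\ell_n)}{\sigma_n}\tni g(s)z.
\end{equation}
\end{lem}

\begin{proof}
As $\ell_n=o(k_n)$, \eqref{eq:drift} follows from~\eqref{eq:slope} and the mean value theorem.

Write $r_i=r(x_i)$. Up to an error bounded by $2p$, the variable $\deg(X_i)-M(u_i)$ equals $\sum_{j>p}(\Indi{X_j\in\B_{x_i}}-m_n(r_i))$. We thus have a sum of independent, centred and uniformly bounded vectors, and $\sigma_n\to\infty$. By the Lindeberg theorem, it is enough to show that
\[
Q_n\coloneqq\frac n{\sigma_n^2}\big(\mu_n(\B_{x_i}\cap\B_{x_j})-m_n(r_i)m_n(r_j)\big)
\]
tends to $\EE[G(s_i,\theta_i)G(s_j,\theta_j)]$ for all $i,j\le p$. We use Lemma~\ref{lem:balls} and~\eqref{eq:radii}.

In type I, the covariance of two indicators is unchanged when both sets are replaced by their complements. Hence
\[
Q_n=\sqrt{N/k_n}\,\Big(\int\big(1-h_n(r_i,\phi-\theta_i)\big)\wedge\big(1-h_n(r_j,\phi-\theta_j)\big)\,\tau(d\phi)+O(r_ir_j)\Big),
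\]
and~\eqref{eq:small} gives the limit~\eqref{eq:cov}. In type II, the limit follows from~\eqref{eq:unif} and bounded convergence.

In types III and IV, we have $nm_n(r_i)/\sigma_n^2\to v(s_i)$ and $m_n(r_j)\to0$, so the product term in $Q_n$ vanishes in the limit. Note that
\begin{equation}\label{eq:dom}
e^{\al r}h(r,\phi)\le|\sin(\phi/2)|^{-2\al},
\end{equation}
and that for $\phi\ne0$ the left side tends to the right side as $r\to\infty$. In type III, the right side is integrable and $n/\sigma_n^2=k_n/N$, so dominated convergence gives~\eqref{eq:cov}. In type IV, we have $Q_n\to v(s_i)$ if $i=j$. If $i\ne j$, every angle $\phi$ is at distance at least $c$ from $\theta_i$ or from $\theta_j$. Then~\eqref{eq:inter} and~\eqref{eq:dom} give $\mu_n(\B_{x_i}\cap\B_{x_j})\le C(e^{-\al r_i}+e^{-\al r_j})$. For $\al\ge1/2$, Lemma~\ref{lem:V} gives $e^{-\al r}=o(V(r))$, and so $Q_n\to0$.
\end{proof}

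\begin{lem}\label{lem:tail}
Fix $t>0$ and $p\ge2$. There is a function $\psi(z)=C\exp(-c|z|^c)$ such that, for large $n$ and every $\mathbf x$ with $1/\log n\le u(x_1)\le tk_n$,
\[
\Px[X_1\text{ and }X_2\text{ are inverted}]\le\psi\Big(\frac{u(x_2)-u(x_1)}{\ell_n}\Big).
\]
\end{lem}

\begin{proof}
Write $u=u(x_1)$, $u'=u(x_2)=u+z\ell_n$ and $\Delta=|M(u)-M(u')|$. For $j>p$, let $\zeta_j$ be the indicator that $X_j$ is adjacent to the inner one of $x_1,x_2$, minus the indicator that it is adjacent to the outer one. Then $n\EE\zeta_j=\Delta$ and
\[
n\EE\zeta_j^2\le\big(M(u)+M(u')\big)\wedge\big(2n-M(u)-M(u')\big)\le2S(u)+\Delta.
\]
An inversion forces $\sum_{j>p}\zeta_j\le p$. If $\Delta\ge4p$, this sum then lies at least $\Delta/2$ below its mean. Bernstein's inequality bounds the probability of inversion by
\[
C\exp\Big(-\frac{c\Delta^2}{S(u)+\Delta}\Big).
\]
Increasing $C$ makes the bound valid for $\Delta<4p$ too. It decreases in $\Delta$, so by~\eqref{eq:gap} it is at most
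\begin{equation}\label{eq:bern}
C\exp\Big(-c\min\Big\{S(u),\ z^2\,\frac{\ell_n^2S(u)}{u^2}\Big\}\Big).
\end{equation}
The function $r\mapsto(r\wedge1)V(r)/(\cosh(\al r)-1)^2$ is decreasing. Hence~\eqref{eq:level}, \eqref{eq:S} and~\eqref{eq:slope} give
\[
\frac{S(u)}{u^2}\ge c\,\frac{S(tk_n)}{(tk_n)^2}\ge c\,\frac{\sigma_n^2}{k_n^2}=\frac c{\ell_n^2}.
\]
Also $S(u)\ge n^c$ and $|z|\le n/\ell_n\le n^2$, so $S(u)\ge|z|^{c/2}$. Inserting these two bounds into~\eqref{eq:bern} proves the lemma.
\end{proof}

\section{The First Inversions (Proof of Theorem~\ref{thm:main})}\label{sec:main}

We begin with the properties of the limit.

\begin{lem}\label{lem:Lambda}
For every scale and every $t>0$, we have $\EE\Lambda(t)>0$ and $\EE e^{y\Lambda(t)}<\infty$ for all $y$. Almost surely, $\Lambda(t)\to\infty$ as $t\to\infty$. In types I--III, $\Var\Lambda(t)>0$.
\end{lem}

\begin{proof}
Type IV is immediate, so consider types I--III. We have $D(s,\theta)\le2v(s)$, and $\sqrt v/g$ is bounded on $(0,t]$; in type II this holds because $g(s)\asymp s^{-1/2}$ near $0$. Minkowski's inequality gives $\|\Lambda(t)\|_{L^p}\le C\sqrt p$ with $C$ independent of $p$, so all exponential moments are finite. The mean is positive because $D>0$.

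We claim that $s^2D(s,\theta)/g(s)^2\to\infty$ as $s\to\infty$, for each $\theta\ne0$. In type I, $D(s,\theta)=\sqrt sD(1,\theta)$ and $g(s)\asymp s^{-1/2}$. In type III, $D(s,\theta)=D(1,\theta)/s$ and $g(s)\asymp s^{-2}$. In type II, $g(s)\asymp s^{-2}$ for large $s$ by Lemma~\ref{lem:V}, and $sH(s,\phi)\to\kappa^{-1}|\sin(\phi/2)|^{-2\al}$, so $\liminf sD(s,\theta)>0$ by Fatou's lemma. This proves the claim. It follows that, for $y\in[1,2]$ and $\theta\ne\theta'$,
\[
W_t(y,\theta,\theta')\coloneqq\frac{t\,|G(ty,\theta')-G(ty,\theta)|}{2g(ty)}
\]
tends to infinity in probability as $t\to\infty$. For any $L>0$, we have $\Lambda(2t)\ge\int_1^2\iint(W_t\wedge L)\,d\tau\,d\tau\,dy$, and the right side tends to $L$ in $L^1$. As $\Lambda$ is non-decreasing, it tends to infinity almost surely.

Finally, standard jointly Gaussian variables $Z_1,Z_2$ with correlation $\rho$ satisfy
\[
\Cov(|Z_1|,|Z_2|)=\tfrac2\pi\big(\sqrt{1-\rho^2}+\rho\arcsin\rho-1\big)\ge0,
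\]
with equality only for $\rho=0$. By Fubini's theorem, $\Var\Lambda(t)$ is an integral of positive multiples of such covariances over pairs of triples $(s,\theta,\theta')$. By continuity of~\eqref{eq:cov}, the integrand is positive near any pair of equal triples with $\theta\ne\theta'$. Hence $\Var\Lambda(t)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We work with the scale $k_n=a_n$ and fix $t>0$. Let $\mathcal I_n$ be the set of ordered pairs of labels $(i,j)$ such that
\[
1/\log n\le U_i\le ta_n,\qquad U_i<U_j,\qquad\deg(X_i)\le\deg(X_j).
\]
The lower cut-off is harmless, since $\PP[\Uo1<1/\log n]\le1/\log n$.\medskip

\noindent$\bullet$ \textbf{First step: Counting disjoint inversions}\\
Let $J_1,\dots,J_p$ be subintervals of $[0,t]$, not necessarily distinct. Let $T_n$ be the number of sequences $((i_l,j_l))_{l\le p}$ of elements of $\mathcal I_n$ with $2p$ distinct labels and with $U_{i_l}/a_n\in J_l$ for all $l$. Write the levels of the $l$-th pair as $s_la_n$ and $s_la_n+z_l\ell_n$, and its angles as $\theta_l$ and $\theta_l'$. Since levels have density $1/n$,
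\[
\EE T_n=\frac{(n)_{2p}}{n^{2p}}\,(a_n\ell_n)^p\int\Px[\text{all $p$ pairs are inverted}]\prod_{l\le p}ds_l\,dz_l\,\tau(d\theta_l)\,\tau(d\theta_l').
\]
The integral is over $s_l\in J_l$ and $z_l>0$, and the integrand is set to $0$ if some level is outside $[1/\log n,n)$. The prefactor tends to $1$ by~\eqref{eq:an}. By Lemma~\ref{lem:tail}, the integrand is at most $\min_l\psi(z_l)\le\prod_l\psi(z_l)^{1/p}$, which is integrable. By Lemma~\ref{lem:clt}, it converges almost everywhere to
\[
\PP\big[G(s_l,\theta_l')-G(s_l,\theta_l)\ge g(s_l)z_l\text{ for all }l\big];
\]
the boundary of this event is null because $D>0$. We apply dominated convergence and integrate over the $z_l$ first, which gives
\begin{align}
\EE T_n&\tni\int\EE\Big[\prod_{l\le p}\frac{(G(s_l,\theta_l')-G(s_l,\theta_l))_+}{g(s_l)}\Big]\prod_{l\le p}ds_l\,\tau(d\theta_l)\,\tau(d\theta_l')\notag\\
&\qquad=\EE\Big[\prod_{l\le p}\int_{J_l}\lb(s)\,ds\Big].\label{eq:moments}
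\end{align}
In types I--III, the last equality follows from Fubini's theorem and the symmetry between $\theta_l$ and $\theta_l'$. In type IV, the factors are independent for almost all angles, and the $l$-th has mean $\sqrt{v(s_l)/\pi}/g(s_l)$.\medskip

\noindent$\bullet$ \textbf{Second step: Inversions do not overlap}\\
We show that, for each $p\ge2$, the expected number of sequences of $p$ distinct elements of $\mathcal I_n$ that are not pairwise disjoint is $O(1/a_n)$. Such a sequence forms a directed graph, and there are finitely many possible shapes. Fix one, with $d$ vertices and $b$ connected components. Every component has at least two vertices and one has at least three, so $d\ge2b+1$.

Choose a spanning forest $\mathcal F$, which has $d-b$ edges. In each component, choose as root the inner end of some edge. The $d$ levels are parametrised by the levels of the roots, which lie in $[0,ta_n]$, and by the level differences $z_e\ell_n$ along the edges $e\in\mathcal F$. The Jacobian is $\ell_n^{d-b}$. Given the $d$ positions, Lemma~\ref{lem:tail} bounds the probability that all pairs belong to $\mathcal I_n$ by $\prod_{e\in\mathcal F}\psi(z_e)^{1/(d-b)}$. So the expected number of sequences of this shape is at most
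\[
Ca_n^b\ell_n^{d-b}\le Ca_n^{2b-d}\le C/a_n.
\]
Taking $p=2$ shows that, with high probability, the pairs in $\mathcal I_n$ are disjoint.\medskip

\noindent$\bullet$ \textbf{Third step: Inversions are adjacent and strict}\\
Apply Lemma~\ref{lem:tail} with three given nodes. The expected number of triples $(i,j,l)$ with $(i,j)\in\mathcal I_n$ and $U_i<U_l<U_j$ is at most
\[
ta_n\ell_n^2\int_0^\infty z\psi(z)\,dz=O(1/a_n).
\]
So, with high probability, each pair in $\mathcal I_n$ consists of nodes that are consecutive in the ranking by radius. Next, repeat the first step with $p=1$, counting only pairs with equal degrees. The domination is unchanged, and the integrand now tends to $0$ by Lemma~\ref{lem:clt}. So, with high probability, no pair in $\mathcal I_n$ has equal degrees.\medskip

\noindent$\bullet$ \textbf{Fourth step: From levels to ranks}\\
Let $\eta_n$ be the point process with one atom at $U_i/a_n$ for each inverted pair $X_i,X_j$ with $U_i<U_j$. Let $\eta_n'$ be the part of it that comes from $\mathcal I_n$. For disjoint intervals $J_1,\dots,J_d\subset[0,t]$ and integers $p_1,\dots,p_d\ge0$, \eqref{eq:moments} and the second step give
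\[
\EE\Big[\prod_{l\le d}\big(\eta_n'(J_l)\big)_{p_l}\Big]\tni\EE\Big[\prod_{l\le d}\Big(\int_{J_l}\lb(s)\,ds\Big)^{p_l}\Big].
\]
The limits are the joint factorial moments of $(\eta(J_l))_{l\le d}$. By Lemma~\ref{lem:Lambda}, this vector has finite exponential moments, so it is determined by its moments. Since $\eta_n=\eta_n'$ on $[0,t]$ with high probability, $(\eta_n(J_l))_{l\le d}$ converges in distribution to $(\eta(J_l))_{l\le d}$. As $t$ and the intervals are arbitrary, $\eta_n$ converges in distribution to $\eta$ in $M_p([0,\infty))$ (see~\cite[Chapter 4]{Kal}).

The number of levels below $sa_n$ is binomial with mean $sa_n$. Chebyshev's inequality and monotonicity give, for every $t$,
\[
\max_{i\le ta_n}\frac{|\Uo i-i|}{a_n}\to0\quad\text{in probability}.
\]
Together with the second and third steps, applied with $t+1$, this proves the assertion on inverted pairs. It also shows that, on bounded sets and with high probability, the process in~\eqref{eq:pp} is obtained by moving the atoms of $\eta_n$ by a uniformly vanishing amount. This proves~\eqref{eq:pp}. Similarly, for $0<\delta<t$,
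\[
\PP\big[\eta_n([0,t+\delta])=0\big]-o(1)\le\PP[K_n>ta_n]\le\PP\big[\eta_n([0,t-\delta])=0\big]+o(1).
\]
Since $\PP[\eta([0,t])=0]=\EE e^{-\Lambda(t)}$ is continuous in $t$, we get~\eqref{eq:K}. The remaining assertions follow from~\eqref{eq:lambda} and Lemma~\ref{lem:Lambda}. In particular, for $\al<1/2$ the variance of $\eta([0,t])$ is $\EE\Lambda(t)+\Var\Lambda(t)$, which exceeds its mean.
\end{proof}

\section{The Ranking Error (Proof of Theorem~\ref{thm:disp})}\label{sec:disp}

We now apply the two lemmas of Section~\ref{sec:fluct} to inversions that share a common node.

\begin{proof}[Proof of Theorem~\ref{thm:disp}]
For a node $X$, let $A^+(X)$ and $A^-(X)$ count the nodes inverted with $X$ that have larger and smaller radius, respectively. Let $A^0(X)$ count the other nodes with the same degree as $X$. If ties are broken in favour of the larger radius, then $\rk(i)-i=A^+(\Xo i)-A^-(\Xo i)$. Any other rule changes $\rk(i)$ by at most $A^0(\Xo i)$. Write $A=(A^+,A^-,A^0)$.\medskip

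\noindent$\bullet$ \textbf{First step: Reduction to a node of given level}\\
The sets $\{\Xo i:i\le k_n\}$ and $\{X_j:U_j\le k_n\}$ are nested. The size of the second is binomial with mean $k_n$, so their symmetric difference has expected size at most $\sqrt{k_n}$. By exchangeability, uniformly over functions $f$ with $|f|\le1$,
\[
\EE\big[f(A(\Xo{I_n}))\big]=\int_0^1\EE\big[f(A(X_1))\,\big|\,U_1=sk_n\big]\,ds+O(k_n^{-1/2}).
\]
It is therefore enough to find the limit law of $A(X_1)$ given $U_1=sk_n$, for fixed $s\in(0,1)$. By rotation invariance, we may also condition on $\theta(X_1)=0$. In the next step we work under this conditioning and omit the argument $X_1$.\medskip

\noindent$\bullet$ \textbf{Second step: Joint moments}\\
Fix $p,p'\ge0$. The product $(A^+)_p(A^-)_{p'}$ counts sequences of $p+p'$ distinct nodes inverted with $X_1$. Write their angles as $\theta_l$ and their levels as $sk_n+z_l\ell_n$, where $z_l>0$ for $l\le p$ and $z_l<0$ for $l>p$. Then
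\[
\frac{\EE[(A^+)_p(A^-)_{p'}]}{\ell_n^{p+p'}}=\frac{(n-1)_{p+p'}}{n^{p+p'}}\int\Px[\text{all are inverted with }X_1]\prod_ldz_l\,\tau(d\theta_l).
\]
As in Section~\ref{sec:main}, Lemma~\ref{lem:tail} dominates the integrand. By Lemma~\ref{lem:clt}, the integrand tends almost everywhere to the probability that $G(s,\theta_l)-G(s,0)-g(s)z_l$ is non-negative for all $l\le p$ and non-positive for all $l>p$. Integrating, and in type IV conditioning on $G(s,0)=\sqrt{v(s)}Z$, we get
\begin{equation}\label{eq:star}
\ell_n^{-p-p'}\,\EE[(A^+)_p(A^-)_{p'}]\tni\EE\big[\lb^+(s)^p\lb^-(s)^{p'}\big].
\end{equation}
The same argument gives $\EE A^0=o(\ell_n)$. By the inequalities of Minkowski and Jensen, $\|\lb^\pm(s)\|_{L^p}\le C\sqrt p$ for all $p\ge1$, so the limit laws below are determined by their moments.

If $\ell_n\to\ell<\infty$, then $A^0=0$ with high probability. By~\eqref{eq:star}, $(A^+,A^-)$ converges to a pair of conditionally independent Poisson variables with means $\ell\lb^\pm(s)$. This gives the first assertion.

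If $\ell_n\to\infty$, then~\eqref{eq:star} also holds for ordinary moments, since they differ from the factorial moments by $O(\ell_n^{p+p'-1})$. Thus $(A^+-A^-)/\ell_n$ converges in distribution to $\lb^+(s)-\lb^-(s)$, and $A^0/\ell_n\to0$ in probability. The limit equals $g(s)^{-1}\int(G(s,\theta)-G(s,0))\,\tau(d\theta)$ in types I--III, and $-\sqrt{v(s)}Z/g(s)$ in type IV. In both cases it is centred Gaussian. By rotation invariance of the covariance, its variance is $\frac1{2g(s)^2}\int D(s,\theta)\,\tau(d\theta)>0$. This gives the second assertion.\medskip

\noindent$\bullet$ \textbf{Third step: The threshold $b_n$}\\
For a scale, we have just shown that $\PP[\rk(I_n)=I_n]$ tends to $1$ if $\ell_n\to0$ and to $0$ if $\ell_n\to\infty$. This probability is the expectation of the proportion in the statement. From the table, $\ell_n^2\asymp f_n(k_n)$, where
\[
f_n(k)\coloneqq\begin{cases}n^{-1}\max(k^{3/2}N^{1/2},\,k^3/N)&\text{if }\al<1/2,\\ k^3/(n\log n)&\text{if }\al=1/2,\\ k^2(k/n)^{1/(2\al)}&\text{if }\al>1/2.\end{cases}
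\]
We have $f_n(b_n)\asymp1$, and $f_n(k)/k$ is increasing in $k$. So $\ell_n\to0$ if $k_n/b_n\to0$, and $\ell_n\to\infty$ if $k_n/b_n\to\infty$.

Now take any integers $1\le k_n\le n^{1-\ep}$. Every subsequence has a further subsequence along which either $k_n\le\sqrt{a_n}$ or $(k_n)$ is a scale. In the first case $k_n/b_n\to0$, and the proportion equals $1$ with high probability by Theorem~\ref{thm:main}. In the second case, the arguments above apply along the subsequence. This completes the proof.
\end{proof}

\section{The Soft Model (Proof of Theorem~\ref{thm:soft})}\label{sec:soft}

At positive temperature, the expected degree decreases quadratically near the origin, rather than linearly. This brings the expected degrees of the first nodes much closer together. Let
\[
\widetilde m_n(r)\coloneqq\int p_n\big(\dH((r,0),x)\big)\,\mu_n(dx)\qquad\text{and}\qquad\widetilde M(u)\coloneqq n\,\widetilde m_n(r_n(u)).
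\]

\begin{lem}\label{lem:soft}
Let $\al\le1/2$. The function $\widetilde M$ is non-increasing on $[0,n)$. For each $L>0$, uniformly in $0\le u<u'\le L$, we have $\widetilde M(u)-\widetilde M(u')\asymp n^{2\al}(u'-u)$.
\end{lem}

\begin{proof}
At radius $y$, the density of $\mu_n$ with respect to hyperbolic area is $f(y)=\frac{w_n'(y)}{2\pi\sinh y}\Indi{y<R}$. It is non-increasing because $\al<1$. So $\chi\coloneqq-df$ is a positive measure on $(0,R]$, and it has an atom of mass at least $ce^{-R}$ at $R$. Let $\mathcal A(r;a,b)$ be the area of the intersection of two discs of radii $a$ and $b$ whose centres are at distance $r$. Decomposing $p_n$ and $f$ into level sets gives
\[
\widetilde m_n(r)=\iint\mathcal A(r;a,b)\,|p_n'(a)|\,da\,\chi(db).
\]
Move the centre of the first disc away from that of the second at unit speed. The boundary point of the first disc at angle $\omega$ from the direction of the second centre has outward normal velocity $-\cos\omega$, and the length element is $\sinh(a)\,d\omega$. Hence $-\partial_r\mathcal A=2\sinh a\sin\gamma$, where $\gamma$ is the angle opposite to $b$ in the triangle with sides $r,a,b$. When there is no such triangle, the derivative is $0$. In particular, $\widetilde m_n$ is non-increasing.

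Fix $r_0>0$ and let $0<r\le r_0$. A triangle exists only if $|a-b|\le r$, and $|p_n'|\le C$. Therefore
\[
-\widetilde m_n'(r)\le Cr\int e^b\,\chi(db)=Cr\Big(f(0+)+\int_0^Re^bf(b)\,db\Big)\le Cr.
\]
For a lower bound, keep only $b=R$ and $a\in[R-r/2,R]$, where $|p_n'(a)|\ge c$. By the law of cosines,
\[
\cos\gamma=\coth(a)\,\frac{\cosh r-\cosh(R)/\cosh(a)}{\sinh r}.
\]
We have $1\le\cosh(R)/\cosh(a)\le e^{r/2}\le\cosh r+\frac12\sinh r$, so the fraction lies in $[-\frac12,\tanh(r_0/2)]$. Thus $\sin\gamma\ge c$, and $-\widetilde m_n'(r)\ge cr$.

Since $N\ge c$, levels at most $L$ correspond to bounded radii. With $r=r_n(u)$ and $r'=r_n(u')$, we conclude that $\widetilde M(u)-\widetilde M(u')\asymp n(r'^2-r^2)\asymp(n/N)(u'-u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soft}]
The vector $(\Uo1,\dots,\Uo{k+1})$ converges in distribution to the first $k+1$ points of a Poisson process of rate $1$ on $[0,\infty)$.

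Let $1/4<\al\le1/2$. By Lemma~\ref{lem:soft}, with high probability, $\widetilde M(\Uo i)-\widetilde M(\Uo j)\ge n^{2\al}/\log n$ for all $i\le k$ and $j>i$. By Hoeffding's inequality and a union bound, with high probability, $|\deg(X_i)-\widetilde M(U_i)|\le\sqrt n\log n$ for all $i$. As $2\al>1/2$, these two events imply $K_n>k$.

Let $\al\le1/4$ and fix $L>0$. Condition on any positions of $\Xo1,\dots,\Xo k$ with $\Uo k\le L$. The other $n-k$ nodes are then independent, and their common law is within total variation distance $L/n$ of $\mu_n$. So the conditional mean of $\deg(\Xo i)$ is $\widetilde M(\Uo i)+O(1)$. The radii of the first $k$ nodes tend to $0$ and $|p_n'|\le C$. Hence, given its position, another node $X$ is joined to each of them independently with probability $p_n(r(X))+o(1)$, uniformly. Moreover, $p_n(r(X))$ converges in distribution to $P\coloneqq(1+e^{-E/(2T)})^{-1}$, where $E$ is exponential with rate $\al$. Along any sequence of such conditionings, the Lindeberg theorem gives
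\[
\Big(\frac{\deg(\Xo i)-\widetilde M(\Uo i)}{\sqrt n}\Big)_{i\le k}\cLaw\Big(\sqrt{\Var P}\;Z_0+\sqrt{\EE[P(1-P)]}\;Z_i\Big)_{i\le k},
\]
where $Z_0,\dots,Z_k$ are independent standard Gaussian variables. By Lemma~\ref{lem:soft}, the centring terms $\widetilde M(\Uo i)$ differ from one another by at most $Cn^{2\al}$.

If $\al=1/4$, take $k=2$. The conditional probability that $\deg(\Xo1)<\deg(\Xo2)$ is bounded away from $0$, and so is $\PP[\Uo2\le L]$. This proves the second assertion.

If $\al<1/4$, the centring terms differ by $o(\sqrt n)$. The limit vector is exchangeable and has no ties, so each strict ordering has conditional probability tending to $1/k!$. Letting $L\to\infty$ removes the conditioning. Finally, the probability that $\Xo1$ has the maximum degree has upper limit at most $1/k$ for every $k$, so it tends to $0$.
\end{proof}

\end{document}
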